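\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Herm}{\mathrm{Herm}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}

\title[The quaternionic Calabi problem on tori fibrations]{Concave equations on hypercomplex nilmanifolds and a dichotomy for the quaternionic Calabi problem on tori fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
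We give a necessary and sufficient condition for the solvability of invariant concave elliptic equations in the quaternionic Hessian and the gradient, on any hypercomplex nilmanifold and for data with no symmetry. In particular the quaternionic Monge-Amp\`ere, Hessian and Gauduchon equations can always be solved there. Among flat tori fibrations over a $4$-torus, we prove that the Monge-Amp\`ere equation is always solvable exactly on the finite quotients of nilmanifolds. This gives, in every dimension $4n\geq12$, a balanced hyperHermitian solvmanifold with holomorphically trivial canonical bundle on which the equation has no classical solution for some smooth datum.
\end{abstract}

\maketitle

\section{Introduction}

Alesker and Verbitsky \cite{AV} proposed a quaternionic counterpart of the Calabi conjecture. This paper studies their equation, and the larger family to which it belongs, on nilmanifolds and solvmanifolds.

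A {\em hypercomplex manifold} is a connected manifold $M$ of dimension $4n$ with complex structures $J_1,J_2,J_3$ such that $J_1J_2=-J_2J_1=J_3$. A symmetric bilinear form is {\em hyperHermitian} if it is invariant under each $J_r$. A hyperHermitian metric $g$ is encoded in the $(2,0)$-form $\Omega=g(J_2\cdot,\cdot)+\mathrm{i}\,g(J_3\cdot,\cdot)$ on $(M,J_1)$, and it is {\em HKT} if $\partial\Omega=0$. Let $\partial_{J_2}=-J_2^{-1}\bar\partial J_2$. Given $F\in C^\infty(M)$, the {\em quaternionic Monge-Amp\`ere equation} is
\begin{equation}\label{MA}
(\Omega+\partial\partial_{J_2}\phi)^n=\e^{F+b}\,\Omega^n\,,\qquad \Omega+\partial\partial_{J_2}\phi>0\,,
\end{equation}
where the unknowns are a function $\phi$ and a constant $b$. The conjecture in \cite{AV} is that \eqref{MA} has a smooth solution when $M$ is compact and HKT with holomorphically trivial canonical bundle. Solvability has also been expected on all compact hyperHermitian manifolds, see \cite{Sroka}.

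The $C^0$-estimate is known in general \cite{AS,AV,Sroka}. Smooth solutions were obtained on flat hyperK\"ahler manifolds by Alesker \cite{Alesker}, on all compact hyperK\"ahler manifolds by Dinew and Sroka \cite{DS}, and on locally conformally hyperK\"ahler manifolds by Gentili and Vezzoni \cite{GV4}. More general concave equations were treated in \cite{GV3,GZ}, again in the presence of a hyperK\"ahler metric.

On nilmanifolds, Gentili and Vezzoni \cite{GV1} solved \eqref{MA} for $8$-dimensional $2$-step nilmanifolds with an Abelian hypercomplex structure, when $F$ is invariant under a $3$-torus. They extended this to basic data for foliations of corank $4$ in \cite{GV2}. For arbitrary data, Gentili, Trusiani and Vezzoni \cite{GTV} found continuous weak solutions on locally flat HKT manifolds with trivial canonical bundle.

\medskip
We extend the theorem of \cite{GV1} from one equation to all invariant concave equations, and then show where it stops being true.

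By a {\em hypercomplex nilmanifold} we mean a compact quotient $M=\Gamma\backslash G$ of a simply connected nilpotent Lie group by a lattice, with a left-invariant hypercomplex structure. This structure need not be Abelian, flat or HKT. Let $\fg$ be the Lie algebra of $G$, let $\Herm$ be the space of hyperHermitian forms on $\fg$, and set $V=\Herm\oplus\fg^*$. Denote by $\cH\phi$ the hyperHermitian form corresponding to $\partial\partial_{J_2}\phi$. In the left-invariant trivialization of $TM$, the pair $\cD\phi=(\cH\phi,d\phi)$ is a map $M\to V$. We consider functions $f\colon\cU\to\R$ such that
\begin{enumerate}
\item[(a)] $\cU\subseteq V$ is open and convex, and $\cU+P\subseteq\cU$ for every $P\geq0$ in $\Herm$;
\item[(b)] $f$ is smooth and concave, and $Df(z)P>0$ for $z\in\cU$ and $P\geq0$, $P\neq0$;
\item[(c)] $f$ tends to $-\infty$ at every point of $\partial\cU$.
\end{enumerate}
Fix a smooth map $\chi\colon M\to\cU$. A smooth function $\phi$ is {\em admissible} if $\chi_\phi=\chi+\cD\phi$ takes values in $\cU$. The equation is
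\begin{equation}\label{general}
f(\chi_\phi)=F+b\,.
\end{equation}
Following Guo and Song \cite{GS}, put $b_*=\inf_u\max_M(f(\chi_u)-F)$, where $u$ ranges over admissible functions. In the spirit of \cite{Guan,Sz}, an admissible $u$ is a {\em subsolution} if
\[
\lim_{t\to+\infty}f(\chi_u+tP)>F+b_*\quad\text{on $M$, for every }P\geq0,\ P\neq0\,.
\]

\begin{teor}\label{main}
Let $M$ be a hypercomplex nilmanifold, let $f$ satisfy {\rm (a)--(c)}, and let $F\in C^\infty(M)$. Equation \eqref{general} has an admissible solution if and only if it has a subsolution. The solution is unique up to an additive constant, and $b=b_*$. If $\e^f$ is a polynomial on $\cU$, then \eqref{general} can be solved for every $F$.
\end{teor}

\begin{cor}\label{cor}
On a hypercomplex nilmanifold of dimension $4n$, let $\Omega_0$ and $\Omega$ be the forms of two hyperHermitian metrics, with $\Omega_0$ left-invariant. For every $F\in C^\infty(M)$ the following problems have a smooth solution $(\phi,b)$.
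\begin{enumerate}
\item For $1\leq k\leq n$, the Hessian equation
\[
(\Omega+\partial\partial_{J_2}\phi)^k\wedge\Omega_0^{n-k}=\e^{F+b}\,\Omega^n\,,
\]
with the eigenvalues of $\Omega+\partial\partial_{J_2}\phi$ relative to $\Omega_0$ in the $k$-th G\aa rding cone.
\item For $n\geq2$, the Gauduchon equation $\tilde\Omega^n=\e^{F+b}\,\Omega^n$, where $\tilde\Omega>0$ and
\[
\tilde\Omega^{n-1}=\Omega^{n-1}+\tfrac12\,\partial\bigl(\partial_{J_2}\phi\wedge\Omega_0^{n-2}\bigr)-\tfrac12\,\partial_{J_2}\bigl(\partial\phi\wedge\Omega_0^{n-2}\bigr)\,.
\]
\end{enumerate}
\end{cor}

The case $k=n$ is \eqref{MA}. It contains the theorem of \cite{GV1}, where the normalization of $F$ forces $b=0$ by Stokes' theorem, as well as the $T^2$-invariant and $S^1$-invariant problems left open there. In (2) we have $\partial\partial_{J_2}\tilde\Omega^{n-1}=\partial\partial_{J_2}\Omega^{n-1}$, so (2) is a quaternionic analogue of the theorem of Sz\'ekelyhidi, Tosatti and Weinkove \cite{STW}.

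\medskip
Our second result shows that ``nilpotent'' cannot be replaced by ``solvable'', even for \eqref{MA}. Let $\Lambda_0\subset\H$ and $\Lambda\subset\H^m$ be lattices, and let $\rho\colon\Lambda_0\to GL(m,\H)$ be a homomorphism whose image preserves $\Lambda$. Set
\[
M_\rho=\bigl(\H\times\H^m/\Lambda\bigr)/\Lambda_0\,,\qquad \lambda\cdot(p,q)=(p+\lambda,\rho(\lambda)q)\,,
\]
with the hypercomplex structure given by right multiplication. This is a $T^{4m}$-bundle over $T^4$, and $n=m+1$. Its Obata connection is flat with holonomy in $SL(n,\H)$, so its canonical bundle is holomorphically trivial.

\begin{teor}\label{dichotomy}
The following are equivalent:
\begin{enumerate}
\item[(i)] equation \eqref{MA} has a smooth solution for every hyperHermitian metric on $M_\rho$ and every $F\in C^\infty(M_\rho)$;
\item[(ii)] the eigenvalues of every $\rho(\lambda)$, as a real linear map, are roots of unity;
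\item[(iii)] $M_\rho$ is finitely covered by a hypercomplex nilmanifold.
\end{enumerate}
If these conditions fail, $M_\rho$ has a balanced hyperHermitian metric, with $\Omega^n$ holomorphic, that has the following property. For every $\alpha\in(0,1)$ there is $F\in C^\infty(M_\rho)$ such that \eqref{MA} has no $C^2$ solution, and has a continuous viscosity solution which is not in $C^{0,\alpha}$.
\end{teor}

For example, take $m\geq2$, $\Lambda_0=\Z^4$, $\Lambda=\Lambda_0^m$ and $\rho(\lambda)=A^{\mathrm{Re}\,\lambda}$, where $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)\oplus I_{m-2}$. Then $M_\rho$ is a solvmanifold, and the metric in Theorem \ref{dichotomy} is the left-invariant metric $|dp|^2+|A^{-\mathrm{Re}\,p}dq|^2$. So the HKT hypothesis cannot be removed from the Alesker-Verbitsky conjecture when $n\geq3$. These manifolds are not HKT, and we do not settle the conjecture itself.

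The paper is organized as follows. Sections \ref{C0} and \ref{C2} contain the a priori estimates, and Theorem \ref{main} is proved in section \ref{proof1}. In section \ref{singular} we construct a singular solution near a flat $4$-torus with non-unitary normal holonomy. It is used in section \ref{proof2} to prove Theorem \ref{dichotomy}.

\section{Preliminaries}\label{pre}

Put $J_0=\mathrm{id}$. The hyperHermitian part of a symmetric form $X$ is $X^\H=\frac14\sum_{r=0}^3X(J_r\cdot,J_r\cdot)$. Let $\nabla$ be the Obata connection, the torsion-free connection preserving each $J_r$. Since $\partial$ and $\partial_{J_2}$ can be computed with $\nabla$, we have
\[
\cH\phi=(\nabla d\phi)^\H\,,
\]
as in flat space (other conventions change this by a constant factor, which can be absorbed in $\phi$). Thus $\cH$ commutes with hypercomplex automorphisms, and in any chart $\cH\phi=(D^2\phi)^\H+O(|d\phi|)$. On $\H$ we have $\cH\phi=\frac14(\Delta\phi)|dp|^2$.

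The eigenvalues of a hyperHermitian form $A$ relative to $g$ are $\lambda_1,\dots,\lambda_n$, each repeated four times. We write $\det_gA=\lambda_1\cdots\lambda_n$, so that \eqref{MA} reads $\det_g(g+\cH\phi)=\e^{F+b}$.

\medskip
Until the end of section \ref{proof1}, $M=\Gamma\backslash G$ is a hypercomplex nilmanifold, and $|\cdot|$ refers to a fixed left-invariant hyperHermitian metric $g_0$.

Let $u,v$ be admissible. At a minimum point of $u-v$ we have $du=dv$ and $\cH u\geq\cH v$. Hence, for every continuous function $h$,
\begin{equation}\label{minmax}
\max_M\,(f(\chi_u)-h)\geq\min_M\,(f(\chi_v)-h)\,.
\end{equation}
In particular $b_*$ is finite, and $b=b_*$ for any solution of \eqref{general}.

Suppose that $u$ is a subsolution. Replacing $\chi$ by $\chi_u$, we may assume $u=0$. The set of pairs $(x,P)$ with $x\in M$, $P\geq0$ and $|P|=1$ is compact, and $f(\chi+z+tP)$ increases with $t$. So there are $\delta,R>0$ such that $\chi+z\in\cU$ and
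\begin{equation}\label{sub}
f(\chi+z+P)\geq F+b_*+2\delta\qquad\text{for }z\in V,\ |z|\leq\delta,\ P\geq0,\ |P|\geq R\,.
\end{equation}
In the next two sections we assume \eqref{sub}, and $\phi$ is an admissible solution of
\begin{equation}\label{eqh}
f(\chi_\phi)=h\,,\qquad \max_M\phi=0\,,\qquad\text{where } h\leq F+b_*+\delta\,.
\end{equation}
The letters $C,c$ denote positive constants depending only on $M,g_0,f,\chi,\delta,R$ and a bound for $\|h\|_{C^2}$. By concavity,
\begin{equation}\label{lower}
Df(\chi)\,\cD\phi\geq h-f(\chi)\geq-C\,,
\end{equation}
and the left-hand side is a fixed linear elliptic operator applied to $\phi$.

\section{$C^0$-estimate}\label{C0}

Here we follow Sz\'ekelyhidi \cite{Sz}, and use his form of the Alexandrov-Bakelman-Pucci principle. Let $v$ be smooth on the closed unit ball of $\R^N$, with $v(0)+\epsilon\leq\min_{|x|=1}v$. Let $\Sigma$ be the set of interior points at which $|Dv|<\epsilon/2$ and the tangent plane lies below the graph of $v$. Then $\int_\Sigma\det D^2v\geq c_N\epsilon^N$.

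\begin{prop}\label{propC0}
We have $\|\phi\|_{C^0}\leq C$.
\end{prop}
\begin{proof}
By \eqref{lower}, the weak Harnack inequality \cite[Theorem 9.22]{GT} applies to $-\phi\geq0$. Using it along chains of balls that start at a zero of $\phi$, we get $\int_M|\phi|^p\leq C$ for some uniform $p>0$.

Take a coordinate ball of uniform size centred at a minimum point of $\phi$, and let $v=\phi+\epsilon|x|^2$. On $\Sigma$ we have $\cD\phi=P+z$, where $P=(D^2v)^\H\geq0$ and $|z|\leq C\epsilon$. Fix $\epsilon$ so that $C\epsilon\leq\delta$. Then \eqref{sub} and \eqref{eqh} force $|P|<R$. Since $0\leq D^2v\leq4P$, we obtain $\det D^2v\leq C$ on $\Sigma$, so the measure of $\Sigma$ is at least $c$. Finally $\phi\leq\min_M\phi+\epsilon/2$ on $\Sigma$, and the integral bound gives the claim.
\end{proof}

\section{$C^1$ and $C^2$-estimates}\label{C2}

We differentiate the equation along right-invariant vector fields. The use of a transitive group of symmetries to bound second derivatives goes back to Bedford and Taylor \cite{BT}. Here the vector fields do not descend to $M$, and nilpotency is what makes the resulting error small.

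The linearized operator is $Lv=Df(\chi_\phi)\,\cD v$. Its second-order part is $\langle a,\nabla dv\rangle$, where $a$ is hyperHermitian and, by (b), positive definite. Let $\mu>0$ be the least eigenvalue of $a$, and put $\cT=1+|Df(\chi_\phi)|$. The next lemma is a variant of an inequality in \cite{Guan,Sz}.

\begin{lem}\label{Lphi}
We have $L\phi\leq2R\mu-\delta\,\cT$.
\end{lem}
\begin{proof}
Let $\theta$ be a unit covector with $a(\theta,\theta)=\mu$, and let $P=2R(\theta\otimes\theta)^\H$, so that $|P|=R$. Choose $z$ with $|z|=\delta$ and $Df(\chi_\phi)z=-\delta|Df(\chi_\phi)|$. By \eqref{sub}, \eqref{eqh} and concavity,
\[
\delta\leq f(\chi+z+P)-f(\chi_\phi)\leq-\delta|Df(\chi_\phi)|+2R\mu-L\phi\,.\qedhere
\]
\end{proof}

For $k=1,2$ define a function on $M\times\fg$ by
\[
Q_k(y,X)=\frac{d^k}{dt^k}\Big|_{t=0}\phi(y\exp tX)\,.
\]
Fix $x\in G$ and $X\in\fg$, and let $\hat X$ be the right-invariant vector field on $G$ that equals $X$ at $x$. Its flow is
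\[
y\mapsto x\exp(tX)x^{-1}y=y\exp(t\xi(y))\,,\qquad \xi(y)=\mathrm{Ad}(y^{-1}x)X\,.
\]
Therefore $\hat X^k\phi(y)=Q_k(y,\xi(y))$. The flow consists of left translations, so $\hat X$ commutes with $\cD$. Differentiating \eqref{eqh} once and twice, and using concavity, gives
\[
L(\hat X\phi)=\hat Xh-Df(\chi_\phi)\hat X\chi\,,\qquad L(\hat X^2\phi)\geq\hat X^2h-Df(\chi_\phi)\hat X^2\chi\,.
\]
Hence
\begin{equation}\label{diff}
|L(\hat X\phi)|\leq C|X|\,\cT\,,\qquad L(\hat X^2\phi)\geq-C|X|^2\,\cT\qquad\text{at }x\,.
\end{equation}

As in \cite{GV4}, our test function is a quotient, with no exponential weight.

\begin{lem}\label{key}
Let $k\in\{1,2\}$. Suppose $\psi\in C^\infty(M)$ satisfies
\[
1\leq\psi\leq C\,,\qquad L\psi\leq(C-E)\mu-c\,\cT
\]
for some function $E\geq0$. Then there is a point $x\in M$ such that
\[
\max_{y\in M,\,|X|=1}Q_k(y,X)\leq C\max_{|X|=1}|Q_k(x,X)|\,.
\]
Moreover, either the left-hand side is at most $C$, or $E+|d\psi|^2\leq C$ at $x$.
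\end{lem}
\begin{proof}
For every $\epsilon\in(0,1)$ there is a Euclidean norm $\|\cdot\|$ on $\fg$ such that
\begin{equation}\label{small}
\|[Y,X]\|\leq\epsilon\,|Y|\,\|X\|\qquad\text{for all }X,Y\in\fg\,.
\end{equation}
Indeed, take a basis with $[\fg,e_i]\subseteq\mathrm{span}\{e_j:j>i\}$, and declare it orthogonal with $\|e_i\|=\tau^i$ for a small $\tau>0$.

Let $K$ be the maximum of $Q_k(y,X)/\sqrt{\psi(y)}$ over $y\in M$ and $\|X\|=1$, attained at $(x,X)$. Looking at a minimum point of $\phi$ shows $K\geq0$. Lift $x$ to $G$, and put $\nu=\|\xi\|^k$ with $\xi$ as above. Then $\hat X^k\phi-K\sqrt\psi\,\nu\leq0$ on $G$, with equality at $x$. By \eqref{diff},
\begin{equation}\label{atmax}
-C_\epsilon\cT\leq K\,L(\sqrt\psi\,\nu)\qquad\text{at }x\,,
\end{equation}
where $C_\epsilon$ also depends on $\epsilon$.

For a left-invariant field $Y$ we have $Y\xi=-[Y,\xi]$. So \eqref{small} gives $\nu=1$ and $|\cD\nu|\leq C\epsilon$ at $x$, with $C$ independent of $\epsilon$. By the Cauchy-Schwarz inequality, at $x$,
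\begin{align*}
2\sqrt\psi\,L(\sqrt\psi\,\nu)&=L\psi-\frac{a(d\psi,d\psi)}{2\psi}+2a(d\psi,d\nu)+2\psi L\nu\\
&\leq L\psi-\frac{a(d\psi,d\psi)}{4\psi}+C\epsilon\cT
\leq\Bigl(C-E-\frac{|d\psi|^2}{4\psi}\Bigr)\mu-(c-C\epsilon)\cT\,.
\end{align*}
Fix $\epsilon$ with $C\epsilon\leq c/2$. The norms $\|\cdot\|$ and $|\cdot|$ are now uniformly equivalent, which proves the first assertion. If $K\geq4C_\epsilon\max\sqrt\psi/c$, then \eqref{atmax} shows that the coefficient of $\mu$ above is non-negative. This proves the second.
\end{proof}

\begin{prop}\label{propC2}
We have $\|\phi\|_{C^2}\leq C$.
\end{prop}
\begin{proof}
By Proposition \ref{propC0} and Lemma \ref{Lphi}, we can apply Lemma \ref{key} with $k=1$, $\psi=1+\phi-\min\phi$ and $E=0$. Both alternatives give $|d\phi|\leq C$ on $M$.

Next fix $x\in G$. Let $\hat e_i$ be right-invariant fields that are orthonormal at $x$, and put $u_i=\hat e_i\phi$. Then $|d\phi|^2=\sum m^{ij}u_iu_j$, where $m^{ij}(x)=\delta^{ij}$ and the derivatives of $m^{ij}$ at $x$ are bounded independently of $x$. Write $I=\sum_ia(du_i,du_i)$. By \eqref{diff} and the gradient bound,
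\[
L|d\phi|^2\geq2I-C\sqrt{\cT I}-C\cT\geq I-C\cT\qquad\text{at }x\,.
\]
Moreover $I\geq\mu\sum_{i,j}(\hat e_j\hat e_i\phi)^2\geq\mu\,q^2$ at $x$, where $q(x)=\max_{|X|=1}|Q_2(x,X)|$. So for a small uniform $\eta>0$, Lemma \ref{key} applies with
\[
k=2\,,\qquad\psi=2+\phi-\min\phi-\eta|d\phi|^2\,,\qquad E=\eta\,q^2\,.
\]
Both alternatives give $Q_2(y,X)\leq C|X|^2$ everywhere. Thus the real Hessian of $\phi$ is bounded from above, and \eqref{lower} then bounds it from below.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

A solution is a subsolution, by (b) and \eqref{minmax}. The difference of two solutions satisfies a linear elliptic equation with no zeroth-order term, so it is constant. If $\e^f$ is a polynomial, then $t\mapsto\e^{f(\chi+tP)}$ is a strictly increasing polynomial on $[0,\infty)$. It therefore tends to $+\infty$, and $u=0$ is a subsolution for every $F$.

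It remains to solve \eqref{general} assuming \eqref{sub}. We use a continuity path as in \cite{GS}. Choose an admissible $v$ with $f(\chi_v)\leq F+b_*+\delta$, and consider
\[
f(\chi_{\phi_t})=h_t+b_t\,,\qquad h_t=(1-t)f(\chi_v)+t(F+b_*)\,,\qquad t\in[0,1]\,.
\]
For $t=0$ the pair $(v,0)$ is a solution.

The operator $L$ has index zero. By the maximum principle its kernel consists of the constants, and its image contains no non-zero constant. So the set of $t$ for which a solution exists is open, by the Implicit Function Theorem and elliptic regularity.

By \eqref{minmax}, any solution satisfies
\[
t\min_M\,(f(\chi_v)-F-b_*)\leq b_t\leq t\delta\,.
\]
Hence $h=h_t+b_t$ is bounded in every $C^l$-norm, and $h\leq F+b_*+\delta$. By Proposition \ref{propC2} and (c), the values of $\chi_{\phi_t}$ stay in a compact subset of $\cU$. There the equation is uniformly elliptic and concave. The Evans-Krylov theorem \cite[Theorem 17.14]{GT} and the Schauder estimates then bound all derivatives of $\phi_t$. So the set of $t$ is closed, and it contains $1$. \qed

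\begin{proof}[Proof of Corollary \ref{cor}]
Let $g_0$ and $g$ be the metrics of $\Omega_0$ and $\Omega$. For (1), take $\chi=(g,0)$ and $f(A,\theta)=\log\sigma_k(A)$ on the G\aa rding cone, with eigenvalues taken relative to $g_0$. Conditions (a)--(c) are classical \cite{CNS}, and $\e^f$ is a polynomial.

For (2), let $\Omega_A$ be the $(2,0)$-form of $A\in\Herm$. The wedge pairing and $g_0$ identify with $\Herm$ the $(2n-2,0)$-forms $\Psi$ such that $J_2\Psi=\bar\Psi$. The right-hand side of the formula for $\tilde\Omega^{n-1}$ is such a form. Diagonalizing $A$ shows that, up to positive constants,
\begin{itemize}
\item $\Omega_A^{n-1}$ has eigenvalues $\prod_{j\neq i}\lambda_j$;
\item $T(A):=\Omega_A\wedge\Omega_0^{n-2}$ has eigenvalues $\sum_{j\neq i}\lambda_j$.
\end{itemize}
So every positive definite $\Psi$ equals $\Omega_A^{n-1}$ for a unique $A>0$, and $\det\Psi$ is a constant multiple of $(\det A)^{n-1}$. Also $T$ is invertible and preserves non-negativity.

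The formula for $\tilde\Omega^{n-1}$ reads $\Omega^{n-1}+T(\cH\phi)+Z(d\phi)$, where the linear map $Z\colon\fg^*\to\Herm$ is constant because $\Omega_0$ is left-invariant. Now apply Theorem \ref{main} with $\chi=(T^{-1}\Omega^{n-1},0)$ and $f(A,\theta)=\log\det_{g_0}(T(A)+Z(\theta))$, defined where $T(A)+Z(\theta)>0$.
\end{proof}

\section{A singular solution}\label{singular}

Let $\rho=(\rho_1,\dots,\rho_m)\colon\Lambda_0\to(\H^*)^m$ be a diagonal representation. Consider the flat vector bundle $N=(\H\times\H^m)/\Lambda_0$, with zero section $S=\H/\Lambda_0$, and put $n=m+1$. Let $\ell_j\colon\H\to\R$ be the linear function such that $|\rho_j(\lambda)|=\e^{-\ell_j(\lambda)}$. We assume $\ell_1\neq0$. The following objects are defined on $N$:
\begin{gather*}
g_S=|dp|^2,\qquad g_j=\e^{2\ell_j(p)}|dq_j|^2,\qquad g_V=\sum_jg_j\,,\qquad r_j=\e^{\ell_j(p)}|q_j|\,,\\
r^2=\sum_{\ell_j\neq0}r_j^2\,,\qquad s^2=\sum_{\ell_j=0}r_j^2\,,\qquad \varrho^2=r^2+s^2\,.
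\end{gather*}
A tensor on $N$ is {\em radial} if its lift is invariant under $Sp(1)^m$, acting on the $q_j$ by left multiplication.

Since $\Delta\log|q|^2=4/|q|^2$ on $\H$, we have $\cH\log r_j^2=g_j/r_j^2$. Composing with the convex functions $\e^{t_j}$ and $\log(\epsilon^2+\sum_j\e^{t_j})$ gives
\begin{equation}\label{psh}
\cH r_j^2\geq g_j\,,\qquad \cH\log(\epsilon^2+\varrho^2)\geq\frac{g_V}{\epsilon^2+\varrho^2}\,.
\end{equation}
In this section $g$ is either of the two radial metrics
\begin{equation}\label{metrics}
g_S+g_V\,,\qquad g_S+\tfrac12\cH\varrho^2\,.
\end{equation}
The second one is HKT. Both restrict to $g_S$ on $S$ and to $g_V$ on the fibres. Both are uniformly equivalent to $g_S+g_V$ on $\{\varrho\leq1\}$, and satisfy
\begin{equation}\label{G}
g\geq g_S+\tfrac12\cH s^2\,.
\end{equation}

We use viscosity solutions of
\begin{equation}\label{visc}
{\det}_g(g+\cH\phi)=\e^F\,,\qquad g+\cH\phi>0\,.
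\end{equation}
An upper semicontinuous function is a {\em viscosity subsolution} if every $C^2$ function $\psi$ touching it from above has $g+\cH\psi>0$ and $\det_g(g+\cH\psi)\geq\e^F$ at the contact point. A lower semicontinuous function is a {\em viscosity supersolution} if no $\psi$ touching it from below has $g+\cH\psi>0$ and $\det_g(g+\cH\psi)>\e^F$ there.

In affine coordinates these are the usual notions \cite{CIL} for the equation $\Phi(x,D^2\phi)=0$, where $\Phi(x,X)$ is the unique $t$ such that $(1-t)g+X^\H$ is positive with $\det_g$ equal to $\e^F$. The function $\Phi$ is smooth and non-decreasing in $X$. We shall need the following result.

\begin{teor}[Savin, Theorem 1.1 in \cite{Savin}]\label{savin}
Let $\Phi(x,X)$ be smooth for $x$ in the closed unit ball and $X$ symmetric. Suppose that $\Phi$ is non-decreasing in $X$, that $\Phi(x,0)=0$, and that $D_X\Phi(x,0)$ is positive definite. For every $\delta>0$ there is $c>0$ such that any viscosity solution of $\Phi(x,D^2u)=0$ with $|u|\leq c$ has H\"older continuous second derivatives on $B_{1/2}$, and $\|u\|_{C^2(B_{1/2})}\leq\delta$.
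\end{teor}

Our barriers have the shape of Pogorelov's singular solutions \cite{Pog}. The point of the next lemma is that their coefficient may vanish along a real hypersurface. This is impossible in the complex case, where the logarithm of the coefficient would have to be subharmonic.

\begin{lem}\label{barrier}
Let $0<\gamma\leq1$. There is a smooth function $w\leq1$ on $S\setminus\{0\}$, tending to $-\infty$ at $0$, with the following properties. The set $\{w>\frac12\}$ is non-empty, and
\[
\cH\bigl((w-t)^2r_j^\gamma\bigr)\geq0\qquad\text{on }\{w>t,\ r_j>0\}
\]
whenever $0\leq t\leq\frac12$ and $\ell_j\neq0$.
\end{lem}
\begin{proof}
Let $u(p)$ and $v(q)$ be positive subharmonic functions on open subsets of $\H$. If $X\neq0$, the vectors $J_rX/|X|$ form an orthonormal basis of $\H$. So by the Cauchy-Schwarz inequality, the value of $4\cH(uv)$ on a vector $(X,Y)$ is at least
\[
v\,\Delta u\,|X|^2+u\,\Delta v\,|Y|^2-2|du|\,|dv|\,|X|\,|Y|\,.
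\]
If $u=W^2$ with $W>0$ subharmonic, then $u\Delta u\geq\frac12|du|^2$. If $v=|q|^\gamma$, then $v\Delta v=\frac{\gamma+2}{\gamma}|dv|^2\geq2|dv|^2$. Hence $\cH(W^2|q|^\gamma)\geq0$.

It therefore suffices to arrange $\Delta_j(w-t)\geq0$, where
\[
\Delta_ju=\e^{-\gamma\ell_j/2}\Delta(\e^{\gamma\ell_j/2}u)=\Delta u+\gamma\langle d\ell_j,du\rangle+\tfrac{\gamma^2}4|d\ell_j|^2u\,.
\]
Let $\kappa\geq0$ be smooth on $S\setminus\{0\}$ and equal to $|p|^{-1}$ near $0$. There $\Delta_j\kappa=-|p|^{-3}+O(|p|^{-2})$, so $\Delta_j\kappa$ is bounded from above on $S\setminus\{0\}$. On the other hand, $\Delta_j1$ is a positive constant when $\ell_j\neq0$. Thus $w=1-\eta\kappa$ works for small $\eta>0$.
\end{proof}

\begin{prop}\label{local}
Let $\alpha\in(0,1)$, $0<R_0\leq1$ and $D=\{\varrho<R_0\}$. There are a smooth function $F$ and a continuous viscosity solution $\phi$ of \eqref{visc}, both compactly supported in $D$, such that $\phi\notin C^{0,\alpha}$.
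\end{prop}
\begin{proof}
Fix $0<\gamma<\min\{\alpha,1/n\}$, take $w$ from Lemma \ref{barrier}, and set $U_t=\{w>t\}\subset S$. Choose $d>0$ so that the ball $\{|p|\leq2d\}$ is embedded in $S$ and disjoint from $\overline{U_0}$. Choose $\sigma\in C^\infty(S)$ with $\sigma\leq0$ and $\Delta\sigma\geq4$ outside $\{|p|<d/2\}$.

The construction depends on a small $\epsilon\in(0,R_0/8)$, which is chosen last. The constants $C,C_1,\dots,C_4,A,\beta$ below are independent of $\epsilon$.

\medskip
{\em Step 1: the datum.} Put $K=2(1+\max|\sigma|)$. On $E=\{|p|\leq d,\ \varrho\leq\epsilon\}$ consider
\[
\bar v=K\bigl(|p|^2/d^2+\varrho^2/\epsilon^2-1\bigr)\,.
\]
Since $0\leq\cH\varrho^2\leq C(\varrho^2g_S+g_V)$, there is $C_1\geq1$ such that $\det_g(g+\cH\bar v)<C_1\epsilon^{-2m}$ on $E$. Choose a smooth radial $F$, supported in $\{|p|<2d,\ \varrho<2\epsilon\}$, with $1\leq\e^F\leq C_1\epsilon^{-2m}$ everywhere and $\e^F=C_1\epsilon^{-2m}$ on $E$.

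\medskip
{\em Step 2: a strict subsolution.} Write $\tau=\epsilon^2+\varrho^2\leq2$ and $y=(\epsilon^2/\tau)^\beta\in(0,1]$, and define
\[
\underline\phi=\frac A\beta\,\bigl(y|_{\partial D}-y\bigr)\,,\qquad A\geq16\,.
\]
There is $C_2\geq1$ such that $(d\log\tau\otimes d\log\tau)^\H\leq C_2(g_S+g_V/\tau)$. Take $\beta=1/(2C_2A)$. Then \eqref{psh} and \eqref{G} give
\[
\cH\underline\phi=Ay\bigl(\cH\log\tau-\beta(d\log\tau\otimes d\log\tau)^\H\bigr)\geq\frac{Ay}{2\tau}\,g_V-\frac y2\,g\,.
\]
Since $g_V=g$ on the fibres, $g_V$ has $m$ eigenvalues at least $1$ relative to $g$. So $g+\cH\underline\phi>0$ and
\[
{\det}_g(g+\cH\underline\phi)\geq\Bigl(1-\frac y2\Bigr)\Bigl(1+\frac{Ay}{4\tau}\Bigr)^m\,.
\]
The right-hand side is at least $(1-y/2)(1+2y)>1$ on $\overline D$. Where $\varrho\leq2\epsilon$ it is at least $\frac12(A/100)^m\epsilon^{-2m}$. Fix $A$ with $\frac12(A/100)^m>C_1$. Then $\det_g(g+\cH\underline\phi)>\e^F$ on $\overline D$.

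\medskip
{\em Step 3: the Dirichlet problem.} We first check the comparison principle on $D$. Let $u$ and $v$ be a bounded viscosity subsolution and supersolution, with $u\leq v$ on $\partial D$, and suppose $\max(u-v)>0$. Put $u_\theta=(1-\theta)u+\theta\underline\phi$. For small $\theta>0$ the maximum of $u_\theta-v$ is attained at an interior point $x$. By Step 2 and the concavity of $\det^{1/n}$, there is $c>0$ such that $(1-c)g+\cH u_\theta$ is positive with determinant at least $\e^F$, in the viscosity sense.

In affine coordinates at $x$ the map $X\mapsto X^\H$ has constant coefficients. Doubling the variables \cite[Theorem 3.2]{CIL} gives points $x_k,x_k'\to x$ and matrices $X_k\leq X_k'+o(1)$. They belong to the closed superjet of $u_\the\relax\theta$ at $x_k$ and the closed subjet of $v$ at $x_k'$, respectively. For large $k$,
\[
g(x_k')+(X_k')^\H\geq\bigl((1-c)g(x_k)+X_k^\H\bigr)+\tfrac c2\,g(x_k')\,.
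\]
By Minkowski's determinant inequality the left-hand side has determinant greater than $\e^{F(x_k')}$ for large $k$. This contradicts the assumption on $v$.

Since $F\geq0$, the function $0$ is a supersolution. Perron's method \cite[Theorem 4.1]{CIL} gives a viscosity solution $\phi\in C^0(\overline D)$ with $\underline\phi\leq\phi\leq0$. In particular
\begin{equation}\label{decay}
-\frac A\beta\Bigl(\frac\epsilon\varrho\Bigr)^{2\beta}\leq\phi\leq0\,.
\end{equation}
The maximum of the lift of $\phi$ over $Sp(1)^m$-orbits descends to $D$, because $\Lambda_0$ normalizes $Sp(1)^m$. It is a viscosity subsolution which is at least $\phi$ and vanishes on $\partial D$. By comparison it equals $\phi$, so $\phi$ is radial.

\medskip
{\em Step 4: the values on $S$.} Let $B=\phi|_S$, regarded also as a function on $N$. The inequality $g+\cH\phi\geq0$ restricts to each quaternionic coordinate line. To see this, add to a test function a large multiple of the squared distance from the line, which does not change $\cH$ along parallel lines. Hence $\Delta B\geq-4$, and $\phi+\varrho^2/2$ is subharmonic in each $q_j$. Being radial, $\phi+\varrho^2/2$ is non-decreasing in each $r_j$, so it is at least $B$.

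On $\partial E$ we have $\phi\leq0\leq\bar v$. By Step 1, $\phi-\bar v$ has no interior maximum in $E$. So $B\leq-3K/4$ on $\{|p|\leq d/2\}$. Outside this ball $B+\sigma$ is subharmonic, and therefore $B\leq-3K/4+\max|\sigma|\leq-1$ on all of $S$.

Let $R_1\in(0,R_0/4)$ be a number independent of $\epsilon$, to be fixed in the next step. By \eqref{decay}, for small $\epsilon$ the function $z=\phi-B+s^2/2$ satisfies
\begin{equation}\label{z}
z\geq-r^2/2\quad\text{on }D\,,\qquad z\geq1/2\quad\text{where }\varrho\geq R_1\,.
\end{equation}

\medskip
{\em Step 5: iteration.} For $i\geq1$ define
\[
t_i=\frac12-2^{-i}\,,\qquad R_{i+1}=R_i^{3/2}\,,\qquad c_1=\frac12\,,\qquad c_{i+1}=\frac{c_i}{2m\,4^{i+1}}\,.
\]
We claim that, if $R_1$ is small enough, then for all $i$
\begin{equation}\label{claim}
z\geq c_iR_i^\gamma\qquad\text{on }\{p\in\overline{U_{t_i}},\ r=R_i,\ s\leq R_1\}\,.
\end{equation}
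For $i=1$ this follows from \eqref{z}. Assume it for some $i$. On the closure of $D_i=\{p\in U_{t_i},\ r<R_i,\ s<R_1\}$, where $F=0$, consider
\[
v=\frac{c_i}m\,(w-t_i)^2\sum_{\ell_j\neq0}r_j^\gamma+C_3R_i^{2\gamma}\Bigl(\sigma+\frac{r^2}{R_i^2}+s^2-2\Bigr)\,.
\]
The first term is at most $c_iR_i^\gamma\leq\frac12$, and it vanishes where $w=t_i$. The second term is non-positive. So \eqref{z} and \eqref{claim} give $z-v\geq-R_i^2/2$ on $\partial D_i$.

Suppose that the minimum of $z-v$ is not attained on $\partial D_i$. The same is then true after replacing $B$ by a sufficiently close mollification $B'$, which still satisfies $g_S+\cH B'\geq0$. At an interior minimum point, delete from $v$ those terms $r_j^\gamma$ that vanish there, and call the result $v'$. Then $\psi=B'-s^2/2+v'$ is smooth near that point and, up to a constant, touches $\phi$ from below. By Lemma \ref{barrier}, \eqref{psh} and \eqref{G},
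\[
g+\cH\psi\geq C_3R_i^{2\gamma}\bigl(g_S+R_i^{-2}g_1+g_2+\dots+g_m\bigr)\,.
\]
The determinant of the right-hand side is at least $(C_3/C)^nR_i^{2n\gamma-2}\geq(C_3/C)^n$. Fixing $C_3>C$, we contradict the fact that $\phi$ is a supersolution.

Hence $z\geq v-R_i^2/2$ on $\overline{D_i}$. Where $p\in\overline{U_{t_{i+1}}}$ and $r=R_{i+1}$, we have $w-t_i\geq2^{-i-1}$ and $\sum_{\ell_j\neq0}r_j^\gamma\geq R_{i+1}^\gamma$. At such points
\[
z\geq2c_{i+1}R_{i+1}^\gamma-C_4R_i^{2\gamma}=\bigl(2c_{i+1}-C_4R_i^{\gamma/2}\bigr)R_{i+1}^\gamma\,,
\]
with $C_4=C_3(2+\max|\sigma|)+1$. Now $\log c_i\geq-Ci^2$, whereas $\log R_i=(3/2)^{i-1}\log R_1$. So we can fix $R_1$ such that $C_4R_i^{\gamma/2}\leq c_{i+1}$ for every $i$. This proves \eqref{claim}.

Fix $p\in U_{1/2}$, and let $q=(q_1,0,\dots,0)$ with $r_1=R_i$. Then \eqref{claim} says $\phi(p,q)-\phi(p,0)\geq c_iR_i^\gamma$. Since $c_iR_i^{\gamma-\alpha}\to\infty$, the function $\phi$ is not $C^{0,\alpha}$ near $S$.

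\medskip
{\em Step 6: cutting off.} On $\{R_0/4<\varrho<R_0\}$ we have $F=0$, and by \eqref{decay} $\phi$ tends to $0$ there uniformly as $\epsilon\to0$. Apply Theorem \ref{savin} and elliptic regularity. For small $\epsilon$, the function $\phi$ is smooth near the shell $\{R_0/2\leq\varrho\leq3R_0/4\}$, with arbitrarily small $C^2$-norm on it.

Fix a cut-off function $\zeta$ equal to $1$ for $\varrho\leq3R_0/5$ and to $0$ for $\varrho\geq7R_0/10$. For small $\epsilon$ we have $g+\cH(\zeta\phi)>0$ on $\{\varrho>R_0/2\}$. On that set redefine $F$ as $\log\det_g(g+\cH(\zeta\phi))$. This function vanishes for $\varrho<3R_0/5$, so the new $F$ is smooth. The pair $(\zeta\phi,F)$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{dichotomy}}\label{proof2}

\begin{lem}\label{unique}
On a compact hyperHermitian manifold, let $\phi$ be a continuous viscosity solution of \eqref{visc}, and let $(u,b)$ be a $C^2$ solution of \eqref{MA} with the same $F$. Then $\phi-u$ is constant.
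\end{lem}
\begin{proof}
At a minimum point of $\phi-u$, the supersolution property gives $b\leq0$. Put $g_u=g+\cH u$. If $\psi$ touches $\phi$ from above, then $\det_{g_u}(g+\cH\psi)\geq\e^{-b}\geq1$ at the contact point. The arithmetic-geometric mean inequality gives $\mathrm{tr}_{g_u}\cH(\psi-u)\geq0$ there. So $\phi-u$ is a viscosity subsolution of a linear uniformly elliptic equation, and it is constant by the strong maximum principle.
\end{proof}

\noindent(ii)$\Rightarrow$(iii). The representation $\rho$ is unipotent on a subgroup $\Lambda_0'$ of finite index. Extend $\log\rho|_{\Lambda_0'}$ linearly to $\H$ and exponentiate. This defines a nilpotent group $G=\H\ltimes\H^m$ whose left translations are quaternionic affine maps. The nilmanifold $(\Lambda_0'\ltimes\Lambda)\backslash G$ is a finite cover of $M_\rho$.

\medskip
\noindent(iii)$\Rightarrow$(i). Passing to a smaller lattice, we may assume that the cover is Galois. Solve the lifted equation by Corollary \ref{cor}. By uniqueness, the solution with maximum $0$ descends to $M_\rho$.

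\medskip
Now suppose that (ii) fails. We prove the last assertion of the theorem, which also shows that (i) fails. The maps $\rho(\lambda)$ are integral matrices, so by Kronecker's theorem one of them has an eigenvalue off the unit circle.

We first pass to a diagonal quotient. Let $\mathcal A$ be the commutative $\Q$-algebra generated by $\rho(\Lambda_0)$ in $\mathrm{End}(\Lambda\otimes\Q)$, and let $\mathcal R$ be its nilradical. The subspace $W=\mathcal R\H^m$ is quaternionic, $\rho$-invariant and rational with respect to $\Lambda$. The induced representation $\rho'$ on $\H^m/W$ has the same eigenvalues as $\rho$, because each $\mathcal R^k\H^m/\mathcal R^{k+1}\H^m$ is a quotient of a sum of copies of $\H^m/W$.

The space $\H^m/W$ is a module over $(\mathcal A/\mathcal R)\otimes_\Q\H$, which is a product of copies of $\H$ and of $M_2(\C)$. The simple modules of these algebras have real dimension $4$. Hence $\H^m/W$ is a sum of invariant quaternionic lines, and $\rho'$ is as in section \ref{singular}.

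The metric $g'=g_S+g_V$ descends to $M_{\rho'}$, and for small $R_0$ the tube $D$ embeds in $M_{\rho'}$. Extend by zero the functions $\phi$ and $F$ of Proposition \ref{local}. This gives a viscosity solution $\phi\notin C^{0,\alpha}$ on $M_{\rho'}$ with smooth datum.

Let $\pi\colon M_\rho\to M_{\rho'}$ be the projection. Choose a hyperHermitian fibre metric $h_p$ on the vector bundle over $S$ defined by $\rho$, such that $h_p$ induces $g_V$ on the quotient by $W$ and has constant determinant. This is possible because $\rho$ preserves volume on $W$ and on $\H^m/W$. Put $g=|dp|^2+h_p$ on $M_\rho$.

Then $\Omega^n$ has constant coefficients, so it is holomorphic. Write the fundamental form of $(g,J_r)$ as $\omega_S+\omega_h$. Its $(2n-1)$-th power is a combination of $\omega_S^2\wedge\omega_h^{2m-1}$ and $\omega_S\wedge\omega_h^{2m}$. The first is closed because $h_p$ depends only on $p$, and the second has constant coefficients. So $g$ is balanced.

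It remains to check that $\pi^*\phi$ is a viscosity solution with datum $\pi^*F$. Let $\psi$ touch $\pi^*\phi$ at $x$, and put $A=g+\cH\psi$ at $x$. Identify $W$ with $\ker d\pi$. For any quaternionic complement $H$ of $W$, the affine space $x+H$ is a local section of $\pi$, so the restriction of $\psi$ to it is a test function for $\phi$.

If $\psi$ touches from above, then $A|_W\geq g|_W$. Take for $H$ the $A$-orthogonal complement of $W$. Since $g\geq\pi^*g'$, the form $A|_H$ is positive with determinant at least $\e^F$ relative to $\pi^*g'$. Thus $A>0$ and $\det_gA\geq\e^F$.

If $\psi$ touches from below and $A>0$, then $A|_W\leq g|_W$. Take for $H$ the $g$-orthogonal complement of $W$, on which $g=\pi^*g'$. Fischer's inequality gives $\det_gA\leq\det_g(A|_W)\det_g(A|_H)\leq\e^F$.

So $\pi^*\phi$ is a viscosity solution which is not in $C^{0,\alpha}$. By Lemma \ref{unique}, equation \eqref{MA} with datum $\pi^*F$ has no $C^2$ solution. \qed

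\section{Further Developments}

The conjecture of \cite{AV} remains open, because the manifolds $M_\rho$ that fail (ii) have no HKT metric. Indeed, averaging an HKT form over the fibres would give one whose coefficients depend only on $p$. The equations $\partial\Omega=0$ and $J_2\Omega=\bar\Omega$ then force its restriction to the fibres to be independent of $p$, so $\rho$ would be unitary.

Nevertheless, Proposition \ref{local} also holds for the HKT metric in \eqref{metrics}, and $N$ is flat with holonomy in $SL(n,\H)$ when $\sum_j\ell_j=0$. Thus the local hypotheses of the conjecture allow compactly supported singular solutions with smooth data. By Lemma \ref{unique}, a compact HKT manifold with trivial canonical bundle containing a copy of such a tube would be a counterexample. A proof of the conjecture has to exclude these tubes by a global argument.

Finally, the left-invariance of $f$ is used in \eqref{diff}. For \eqref{MA} this is no restriction on the metric. We do not know whether Corollary \ref{cor}(1) holds for $1<k<n$ when $\Omega_0$ is not left-invariant.

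\end{document}
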